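\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eo}{\varepsilon_0}
\newcommand{\nf}{=_{k\text{-nf}}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\ID}{\mathrm{ID}_1}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\PRWO}{\mathrm{PRWO}}
\newcommand{\Proof}{\noindent Proof. }
\newcommand{\Qed}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}
\title{A short proof of the giant Goodstein principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weiermann's theorem on the three Goodstein principles
associated with the extended Ackermann function. Two of them follow from
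transfinite induction up to the Howard Bachmann ordinal and are unprovable in
$\ID$. The remaining one follows from transfinite induction up to $\eo$ and is
unprovable in $\PA$. The proof uses no fundamental sequences beyond $\eo$ and
never computes the normal form of a predecessor. It also covers the giant
principle for the ordinary Ackermann function.
\end{abstract}

\section{Introduction}

Natural independence results connect elementary statements about integers with
the ordinals of proof theory. The oldest instance is Goodstein's theorem. A
number is written in hereditary base $k$ notation, the base is raised to $k+1$,
one is subtracted, and the procedure is repeated. Goodstein \cite{Goodstein}
showed that zero is always reached, and Kirby and Paris \cite{KP} showed that
Peano arithmetic $\PA$ cannot prove this.

Weiermann \cite{W} replaced exponentiation by the extended Ackermann functions
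$A_\al(k,\cdot)$ with $\al<\eo$. Every positive integer has a normal form
$A_\al(k,b)+l$, and the base can be changed hereditarily in both $\al$ and $b$,
only in $b$, or only in $\al$. His main result says that all three processes
terminate. The first and the third principle are \emph{giant}: they are
unprovable in the theory $\ID$ of non iterated inductive definitions. The second
is only an \emph{illusionary giant}, of strength $\eo$. We reprove this result
in Theorems \ref{term} and \ref{indep}. (For the third principle the last theorem
of \cite{W} displays $\PA$, while the text around it claims the stronger result.
We prove the stronger result.)

The proof in \cite{W} analyses ordinals by means of contexts and truncations. It
then compares, in many cases, the normal form of a predecessor with the
fundamental sequences for the Howard Bachmann ordinal $\eta_0$. Related
principles of the same strength were obtained in \cite{AWW} by tree ordinals and
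the Hardy hierarchy, and in \cite{Fast} by fundamental sequences for a
$\vartheta$ function. The recent extension to $\mathrm{ID}_2$ in \cite{GW} again
uses contexts and fundamental sequences for collapsing terms.

Our proof rests on three observations. First, normal forms are characterized by
three inequalities. One induction shows that all three base changes preserve
them, and monotonicity is a consequence. Second, if the entire triple $(\al,b,l)$
is placed under the collapsing function, then the assigned ordinal term is
automatically in normal form. Third, the lower bound does not require this
assignment to be sharp. It is enough to embed the ordinal terms with fewer than
$k$ symbols into the integers, compatibly with base change. The gaps in the image
are so large that a Goodstein sequence can stay above any primitive recursive
descending sequence.

Several ingredients are not new. The ordinal assignments are modifications of
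those in \cite{W}, and Lemma \ref{lift}, with its use in Lemma \ref{change}, is a
condensed replacement for the context argument given there. Lemma \ref{mono} is
a standard use of the Bachmann property; compare \cite{BCW,Fast}. Majorizing
descending sequences by Goodstein sequences goes back to \cite{Goodstein}; see
also \cite{AFRW}, and \cite{Rathjen} for the slowing down of primitive recursive
sequences. Separate maps for termination and independence are also used in
\cite{Fractal}. From proof theory we quote only classical results on $\PA$ and
$\ID$, which are stated in Section \ref{main}.

\section{Normal forms and base change for the extended Ackermann function}
\label{nfs}

Small Greek letters denote ordinals below $\eo$, and $\la,\nu$ denote limit
ordinals. The base $k$ is always at least $3$. Let $\om_0:=1$ and
$\om_{r+1}:=\om^{\om_r}$. Fundamental sequences are defined from the last summand
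of the Cantor normal form:
\[
(\de+1)[x]:=\de,\qquad (\de+\om^{\sigma+1})[x]:=\de+\om^\sigma\cdot x,\qquad
(\de+\om^\la)[x]:=\de+\om^{\la[x]}.
\]
The \emph{coefficients} of $\al=\om^{\al_1}c_1+\dots+\om^{\al_n}c_n$, where
$\al_1>\dots>\al_n$ and $0<c_i<\om$, are the $c_i$ and the coefficients of the
$\al_i$. The largest is $\mc(\al)$, with $\mc(0):=0$. The following familiar facts
are immediate by induction along the three clauses above. The first is the
Bachmann property; see \cite{BCW}.
\begin{enumerate}
\item[(F1)] If $\la[x]<\be<\la$ then $\la[x]\le\be[1]$.
\item[(F2)] If $\al<\la$ and $\mc(\al)<x$ then $\al<\la[x]$.
\item[(F3)] $x\le\mc(\la[x])$, and $\mc(\al)\le\mc(\al[x])+1$ for $\al,x>0$.
\end{enumerate}

Let $f:\om\to\om$ be strictly increasing with $f(0)=0$ and $f(1)=1$. We write
$\al^f$ for the result of applying $f$ to all coefficients of $\al$. The map
$\al\mapsto\al^f$ is strictly increasing, so $\al\le\al^f$.

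\begin{lem}\label{lift}
If $\nu[1]\le\al^f<\nu$ then there is a limit $\la>\al$ such that
$\la[x]^f=\nu[f(x)]$ for all $x$.
\end{lem}

\Proof We use induction on $\nu=\de+\om^\mu$, where $\om^\mu$ is the last summand.
Since $\nu[1]=\de+\om^{\mu[1]}$, the Cantor normal form of $\al$ begins with
$\ga+\om^\sigma$, where $\ga^f=\de$ and $\mu[1]\le\sigma^f<\mu$. If $\mu$ is a
successor then $\mu=\sigma^f+1$, and we take $\la:=\ga+\om^{\sigma+1}$. Otherwise
the induction hypothesis yields a limit $\kappa>\sigma$ with
$\kappa[x]^f=\mu[f(x)]$ for all $x$. Every exponent $\xi$ of $\ga$ satisfies
$\xi^f\ge\mu>\kappa[x]^f$ for all $x$, whence $\xi\ge\kappa$. So
$\la:=\ga+\om^\kappa$ is in Cantor normal form and is as required.\Qed

The extended Ackermann function of \cite{W} is given by $A_\al(k,-1):=0$,
$A_0(k,b):=b+1$ and, for $\al>0$,
\[
A_\al(k,b):=A_{\al_{k,c}}(k,\cdot)^k(c)\qquad\text{where }c=A_\al(k,b-1).
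\]
The upper index denotes iteration, and $\al_{k,c}:=\al[x_k]$, where
\[
x_0:=c,\qquad x_{i+1}:=A_{\al[x_i]}(k,c).
\]
We call $(x_i)$ the \emph{$(k,c)$-sequence} of $\al$. Note that
$(\al+1)_{k,c}=\al$, so one clause covers successors and limits. We abbreviate
$A_\al(k,b)$ by $A_\al(b)$ and $A_\al(k+1,b)$ by $B_\al(b)$, and we put
\[
d_\al(k,b):=A_\al(k,b)-A_\al(k,b-1).
\]

\begin{lem}\label{mono}
\begin{enumerate}
\item $A_\al$ is strictly increasing, $A_\al(b)>b$ and $A_\al(0)>\mc(\al)$. If
$\al>0$ then $A_\al(b)\ge k(b+1)$. The $(k,c)$-sequence of a limit is strictly
increasing.
\item Assume $\al<\be$, and $\al\le\ga_{k,c}$ for all $c$ and all $\ga$ with
$\al<\ga\le\be$. Then $A_\be(b)\ge A_\al^k(b)$ and $d_\be(k,b)\ge d_\al(k,b)$.
\item If $\la[x]<\be<\la$ then $A_\be(b)\ge A^k_{\la[x]}(b)$.
\item $\al_{k,c}$, $A_\al(k,b)$ and $d_\al(k,b)$ are weakly increasing in $k$,
$c$ and $b$.
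\end{enumerate}
\end{lem}

\Proof The first assertion is proved by induction on $\al$. For $\al>0$ we get
$A_\al(b)\ge A_\al(b-1)+k$, and (F3) gives
$A_\al(0)\ge A_{\al_{k,0}}(0)+1>\mc(\al_{k,0})+1\ge\mc(\al)$. For a limit $\al$
it also gives $x_{i+1}>\mc(\al[x_i])\ge x_i$.

The second is proved by induction on $\be$. Let $c:=A_\be(b-1)\ge b$. Since
$\al\le\be_{k,c}<\be$, we have $A_{\be_{k,c}}\ge A_\al$ pointwise. Thus
$A_\be(b)\ge A_\al^k(c)\ge A^k_\al(b)$ and
\[
d_\be(k,b)\ge A_\al(c)-c=\sum_{j=0}^{c}d_\al(k,j)-c\ge d_\al(k,b),
\]
because every summand is positive. The third assertion follows from the second,
by (F1) and $\ga[1]\le\ga_{k,c}$.

For the fourth we use induction on $\al$, the case $\al=0$ being clear. Let
$k\le K$ and $c\le C$. The third assertion and the induction hypothesis give
$A_{\al[x]}(k,c)\le A_{\al[y]}(K,C)$ for $x\le y$. So the $(k,c)$-sequence of $\al$
lies termwise below the $(K,C)$-sequence. It follows that
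$\al_{k,c}\le\al_{K,C}$, and that $F:=A_{\al_{k,c}}(k,\cdot)$ lies pointwise below
$G:=A_{\al_{K,C}}(K,\cdot)$. As $F^k$ is strictly increasing,
\[
F^k(c)-c\le F^k(C)-C\le G^K(C)-C.
\]
Thus $d_\al(k,b)\le d_\al(K,b^*)$ whenever $A_\al(k,b-1)\le A_\al(K,b^*-1)$.
Induction on $b$ now yields $A_\al(k,b)\le A_\al(K,b)$, and the claim about
$d_\al$ follows.\Qed

\begin{defi}
An ordinal $\al$ is \emph{$k$-normal} if $\al\le\la_{k,0}$ for every limit
$\la>\al$.
\end{defi}

\begin{lem}\label{normal}
\begin{enumerate}
\item If $\al$ is $k$-normal then it is $(k+1)$-normal, and all $\be>\al$ satisfy
$A_\be(b)\ge A^k_\al(b)$ and $d_\be(k,b)\ge d_\al(k,b)$.
\item $\al$ is $k$-normal iff $A_\be(0)>A_\al(0)$ for all $\be>\al$.
\item If $\mc(\al)<k$ then $\al$ is $k$-normal.
\item If $\al$ is $k$-normal and $\la[x]<\al<\la$ then $\la[x]$ is $k$-normal.
\end{enumerate}
\end{lem}

\Proof The first assertion follows from Lemma \ref{mono}(2),(4), and it gives one
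half of the second. For the other half, if $\la_{k,0}<\al<\la$ then Lemma
\ref{mono}(3) yields $A_\al(0)\ge A^k_{\la_{k,0}}(0)=A_\la(0)$. The third
assertion follows from (F2), since $x_k\ge k$. For the fourth let $\nu>\la[x]$. If
$\nu\le\al$ then $\la[x]\le\nu[1]\le\nu_{k,0}$ by (F1). Otherwise
$\la[x]<\al\le\nu_{k,0}$.\Qed

In particular every $\om_r$ is $k$-normal, and therefore $A_{\om_r}(0)>r$. So
$A_\al(0)\le m$ implies $\al<\om_m$ and $\mc(\al)<m$, which leaves finitely many
$\al$. Given $m>0$, choose $\al$ maximal with $A_\al(0)\le m$, then $b$ maximal
with $A_\al(b)\le m$, and put $l:=m-A_\al(b)$. We write $m\nf A_\al(b)+l$ and call
this the \emph{$k$-normal form} of $m$, with \emph{index} $\al$. The number $b$
and all coefficients of $\al$ are smaller than $m$. By construction,
\emph{positive integers are ordered as their triples $(\al,b,l)$ are ordered
lexicographically}.

\begin{lem}\label{nf}
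$A_\al(b)+l$ is a $k$-normal form iff
\[
\text{\rm(N1) $\al$ is $k$-normal},\qquad
\text{\rm(N2) }b<A_\al^{k-1}(0),\qquad
\text{\rm(N3) }l<d_\al(k,b+1).
\]
\end{lem}

\Proof Let $m=A_\al(b)+l$. Condition (N3) expresses the maximality of $b$. If
$\al$ is maximal then (N1) holds by Lemma \ref{normal}(2), and
$A_\al(b)\le m<A_{\al+1}(0)=A_\al^k(0)$ gives (N2). Conversely, the three
conditions give $m<A_\al(b+1)\le A^k_\al(0)\le A_\be(0)$ for all $\be>\al$.\Qed

\begin{defi}
The three \emph{base changes} $m\mapsto m'$ from $k$ to $k+1$ are defined
recursively. Put $0':=0$. For $m\nf A_\al(b)+l$ put
$m':=B_{\al^\circ}(b^\circ)+l$, where
\[
(\al^\circ,b^\circ):=
\begin{cases}
(\al',b')&\text{for type 1,}\\
(\al,b')&\text{for type 2,}\\
(\al',b)&\text{for type 3.}
\end{cases}
\]
Here $\al'$ arises from $\al$ by replacing every coefficient $c$ by $c'$.
\end{defi}

In \cite{W} these are denoted by $m[k\leftarrow k+1]$,
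$m[\![k\leftarrow k+1]\!]$ and $m\{k\leftarrow k+1\}$.

\begin{lem}\label{change}
The following hold for each of the three types.
\begin{enumerate}
\item If $m\nf A_\al(b)+l$ then $B_{\al^\circ}(b^\circ)+l$ is a $(k+1)$-normal form.
\item If $n<m$ then $n'<m'$. Moreover $m'=m$ for $m<k$.
\end{enumerate}
\end{lem}

\Proof We prove both assertions by induction on $m$. If $0<m<k$ then
$m\nf A_0(m-1)$ and everything is clear. Let $m\ge k$. By the induction hypothesis,
the base change on $\{0,\dots,m-1\}$ extends to a strictly increasing
$f:\om\to\om$ with $f(0)=0$ and $f(1)=1$. Hence $b\le b^\circ$ and
$\al\le\al^\circ$. Also $\al$ is $(k+1)$-normal. We check the conditions of Lemma
\ref{nf} in base $k+1$.

(N1). For type 2 there is nothing more to show. Otherwise $\al^\circ=\al^f$. Let
$\nu>\al^f$ be a limit with $(k+1,0)$-sequence $(y_i)$. We need
$\al^f\le\nu[y_{k+1}]$, so we may assume $\nu[1]\le\al^f$. Take $\la>\al$ from
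Lemma \ref{lift}, with $(k,0)$-sequence $(x_i)$. Let $j$ be least with
$\al\le\la[x_j]$. Then $j\le k$, since $\al$ is $k$-normal. For $i<j$ we have
$\la[x_i]<\al<\la$, so $\la[x_i]$ is $k$-normal by Lemma \ref{normal}(4). Hence
$x_{i+1}\nf A_{\la[x_i]}(0)$ and $x_{i+1}<A_\al(0)\le m$. Therefore
\[
f(x_{i+1})=x_{i+1}'=B_{\la[x_i]^f}(0)=B_{\nu[f(x_i)]}(0).
\]
This is the recursion that defines $(y_i)$. So $f(x_j)=y_j$, and
$\al^f\le\la[x_j]^f=\nu[y_j]\le\nu[y_{k+1}]$.

(N2). For type 3, Lemmas \ref{mono}(4) and \ref{normal}(1) give
$b<A_\al^{k-1}(0)<B^k_{\al^\circ}(0)$. For the other types put $z_i:=A^i_\al(0)$
and let $j$ be least with $b\le z_j$. Then $j<k$ and $z_j<A_\al(b)\le m$. For $i<j$
we have $z_i<b$, so $z_{i+1}\nf A_\al(z_i)$. Thus
$b'\le z_j'=B^j_{\al^\circ}(0)<B^k_{\al^\circ}(0)$.

(N3). Lemmas \ref{mono}(4) and \ref{normal}(1) give
\[
l<d_\al(k,b+1)\le d_\al(k+1,b^\circ+1)\le d_{\al^\circ}(k+1,b^\circ+1).
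\]

Finally let $0<n<m$. The triple of $n$ precedes that of $m$, and applying $f$ to
the coefficients or to the middle entries preserves this. The resulting triples
are those of $n'$ and $m'$ in base $k+1$. Hence $0<n'<m'$.\Qed

Everything in this section can be formalized in $\PA+\TI(\eo)$, where $\TI(\cdot)$
is the scheme of transfinite induction for arithmetical formulas.

\section{Termination and independence for the extended Ackermann function}
\label{main}

\begin{defi}
Fix a type. The \emph{Goodstein sequence} of $m$ starts with $m_0:=m$. If $m_i>0$
then $m_{i+1}:=m_i'-1$, where the base is changed from $i+3$ to $i+4$. If $m_i=0$
then $m_{i+1}:=0$. For $\tau=1,2,3$ let $\mathrm{G}_\tau$ be the statement
$(\forall m)(\exists i)[m_i=0]$ for type $\tau$.
\end{defi}

We use Buchholz's notations \cite{Buchholz}. A \emph{term} is a finite, possibly
empty, sum $D_{i_1}u_1+\dots+D_{i_n}u_n$ of weakly decreasing summands, where
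$i_j\in\{0,1\}$ and the $u_j$ are terms. Summands $D_iu$ are compared
lexicographically as pairs $(i,u)$, and sums are compared lexicographically as
sequences. A term is \emph{countable} if all $i_j$ are $0$. The letters $s,t$
denote countable terms, and $|u|$ is the number of symbols $D_0,D_1$ in $u$. The
set $OT$ consists of the terms with the following property:
\begin{equation}\label{G}
\text{if $D_0u$ occurs in the term and $D_0v$ occurs in $u$, then $v<u$.}
\end{equation}
(Buchholz also imposes conditions on the arguments of $D_1$. For terms built from
$D_0$ and $D_1$ alone they follow from (\ref{G}) and $u<D_1u$.) The countable
terms in $OT$ form a well order of type $\eta_0=\psi_0\varepsilon_{\Omega+1}$
\cite[Section 2]{Buchholz}.

Let $\PRWO(\eta_0)$ say that this order has no infinite primitive recursive
descending sequence, and similarly for $\eo$. We quote three classical results.
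\begin{enumerate}
\item[(P1)] $\ID$ contains $\PA+\TI(\eo)$ \cite{BFPS}, and
$\ID\nvdash\PRWO(\eta_0)$ \cite[Section 3]{Buchholz}.
\item[(P2)] Every provably recursive function of $\PA$ is eventually strictly
below some Hardy function $H_{\om_r}$ \cite{BW,BCW}. Here $H_0(x)=x$,
$H_{\al+1}(x)=H_\al(x+1)$ and $H_\la(x)=H_{\la[x]}(x)$.
\item[(P3)] $\PA\nvdash\PRWO(\eo)$ (Gentzen; see \cite{Rathjen}).
\end{enumerate}

\begin{theo}\label{term}
All Goodstein sequences of the three types reach zero. The statements
$\mathrm{G}_1$ and $\mathrm{G}_3$ are provable in $\PRA+\TI(\eta_0)$, and
$\mathrm{G}_2$ is provable in $\PRA+\TI(\eo)$.
\end{theo}

\Proof We define strictly increasing maps $o_k$ from $\om$ into $\eta_0$,
respectively $\eo$, with $o_{k+1}(m')=o_k(m)$. Then $o_{k+1}(m'-1)<o_k(m)$ for
$m>0$, so the ordinals $o_{i+3}(m_i)$ descend until $m_i=0$. Put $o_k(0):=0$ and
let $m\nf A_\al(b)+l$.

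Types 1 and 3. The term $u*t:=D_1u+t$ is strictly increasing in $(u,t)$, ordered
lexicographically. Identify a number $l$ with the sum of $l$ copies of $D_00$. Put
\[
o_k(m):=D_0w(m),\qquad w(m):=(\bar\al*\bar b)*l.
\]
Here $\bar b:=o_k(b)$ for type 1 and $\bar b:=b$ for type 3, and
\[
\overline{\om^{\al_1}c_1+\dots+\om^{\al_p}c_p}:=
D_1(\bar\al_1*o_k(c_1))+\dots+D_1(\bar\al_p*o_k(c_p)).
\]
Assume inductively that $o_k$ is strictly increasing below $m$, with values in
$OT$. Then $\al\mapsto\bar\al$ is a strictly increasing map from the ordinals with
coefficients below $m$ to terms. Comparing triples, we get $w(n)<w(m)$ for
$0<n<m$. So $o_k(n)<o_k(m)$ for all $n<m$. The only summands $D_0v$ occurring
anywhere in $w(m)$ are $D_00$ and terms $D_0w(n)$ with $0<n<m$. Hence $o_k(m)$
satisfies (\ref{G}).

Type 2. Put $o_k(m):=\om^{\om+\al}+\om\cdot o_k(b)+l$. If $b>0$ then the index of
$b$ is at most $\al$. Since $\om\cdot\om^{\om+\al+1}=\om^{\om+\al+1}$, induction on
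$m$ shows $o_k(m)<\om^{\om+\al+1}$. So a larger index gives a larger value. For
equal indices, monotonicity follows from the induction hypothesis applied to the
middle entries.

In all cases $o_{k+1}(m')=o_k(m)$ follows from Lemma \ref{change} by induction on
$m$.\Qed

The theorem remains true with $\PRWO$ in place of $\TI$, by the usual reflection
argument. For a fixed start value $m$ all indices stay below $\om_m$, and ordinals
$\be>\om_m$ can be ignored because $\be[1]\ge\om_m$. Moreover
$o_3(m)<o_3(A_{\om_m}(3,0))$, and the latter is an explicit term. So from $m$ we
obtain primitive recursively a proof of $(\exists i)[m_i=0]$ in
$\PA+\TI({<}\eta_0)$, respectively in $\PA$. Over $\PRA$, the $1$-consistency of
these theories follows from $\PRWO(\eta_0)$, respectively $\PRWO(\eo)$; see
\cite{FS}.

For the lower bound we map terms to ordinals below $\eo$. Write a term as
$u=D_1u_1+\dots+D_1u_p+t$, with \emph{countable part} $t=D_0v_1+\dots+D_0v_q$, and
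define
\begin{align*}
\theta_k(t)&:=\om^{e_k(v_1)}+\dots+\om^{e_k(v_q)},\\
e_k(u)&:=\om^{e_k(u_1)}+\dots+\om^{e_k(u_p)}+A_{\theta_k(t)}(k,0).
\end{align*}
All values of $e_k$ are positive, and $e_k(t)=A_{\theta_k(t)}(k,0)$ is an integer.

\begin{lem}\label{embed}
The following hold for terms in $OT$ with fewer than $k$ symbols.
\begin{enumerate}
\item $e_k$ and $\theta_k$ are strictly increasing.
\item $\theta_k(t)$ is $k$-normal.
\item $e_k(u)'=e_{k+1}(u)$ for the base changes of types 1 and 3.
\end{enumerate}
\end{lem}

\Proof We drop the subscript $k$. By induction on $n<k$ we prove the first two
assertions for terms with at most $n$ symbols, together with the following claim.
If $(x_i)$ is the $(k,0)$-sequence of a limit $\la$ and $|t|\le n$, then
\begin{equation}\label{depth}
\theta(t)<\la\quad\text{implies}\quad\theta(t)<\la[x_{n+1}].
\end{equation}
The second assertion follows from this, since $n+1\le k$.

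The exponents in the definitions of $\theta$ and $e$ come from terms with fewer
than $n$ symbols. So, by the induction hypothesis, these sums are Cantor normal
forms and $\theta$ is strictly increasing. Now let $\theta(t)<\la$. A coefficient
of $\theta(t)$ is of one of two kinds. It may count repetitions of a summand, and
then it is at most $n<x_{n+1}$. Otherwise it is $e(s)$, where $s$ is the countable
part of an argument occurring in $t$. In this case $|s|<n$, and $s<t$ by
(\ref{G}). Thus $\theta(s)<\la$. By the induction hypothesis $\theta(s)$ is
$k$-normal and smaller than $\la[x_n]$. Hence
\[
e(s)=A_{\theta(s)}(0)<A_{\la[x_n]}(0)=x_{n+1}.
\]
So $\mc(\theta(t))<x_{n+1}$, and (F2) gives (\ref{depth}).

By Lemma \ref{normal}(2), $e$ is now strictly increasing on the countable terms
under consideration. It is so on the others as well, since the exponents
$e(u_i)$ are positive and $e(t)$ is finite.

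The third assertion follows by induction on $u$. The repetition numbers are below
$k$ and are left unchanged, and $A_{\theta(t)}(0)$ is a $k$-normal form by Lemma
\ref{nf}.\Qed

Let $h(k):=A_k(k,0)$. Then $h(k)\ge A_{k-1}(k,k-1)$, and $A_a(k,b)$ majorizes the
usual Ackermann--P\'eter function at $(a,b)$. So $h$ eventually dominates every
primitive recursive function, provably in $\PA$.

\begin{lem}\label{slow}
Fix a type. Let $(T,<)$ be a primitive recursive order with a primitive recursive
size function $|\cdot|$. Assume that integers $e_k(t)\ge0$ are given for
$t\in T$ and $k>|t|$, such that
\[
e_k(t)'=e_{k+1}(t),\qquad\text{and}\qquad e_k(t)\ge e_k(s)+h(k)\ \text{ if }s<t
\text{ and }|s|<k.
\]
If all Goodstein sequences reach zero, then $T$ has no infinite primitive
recursive descending sequence.
\end{lem}

\Proof Let $t_0>t_1>\cdots$ be such a sequence, and put
$\varphi(n):=\max_{j\le n+2}|t_j|$. Choose $k_0\ge3$ such that $k_0>\varphi(0)$ and
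$h(k)\ge\varphi(k)$ for all $k\ge k_0$. Put $k_{i+1}:=k_i+h(k_i)$. Then
$k_{i+1}>\varphi(k_i)\ge\varphi(i)$, so $|t_i|,|t_{i+1}|<k_i$ for all $i$.

Let $m:=e_{k_0}(t_0)+k_0$, and let $g_k:=m_{k-3}$ be the member of its Goodstein
sequence that is read in base $k$. Base change is strictly increasing, so
$(x+y)'\ge x'+y$. Hence in one step $g_k$ drops by at most one, and a positive
lead of $g_k$ over $e_k(t)$ also drops by at most one. The first fact gives
$g_{k_0}\ge e_{k_0}(t_0)$. If $g_{k_i}\ge e_{k_i}(t_i)$, then $g_{k_i}$ has a lead
of at least $h(k_i)$ over $e_{k_i}(t_{i+1})$. The second fact then gives
$g_{k_{i+1}}\ge e_{k_{i+1}}(t_{i+1})$. So $g_{k_i}\ge h(k_i)>0$ for all $i$, and
the sequence never reaches zero.\Qed

\begin{theo}\label{indep}
\begin{enumerate}
\item $\ID\nvdash\mathrm{G}_1$.
\item $\PA\nvdash\mathrm{G}_2$.
\item $\ID\nvdash\mathrm{G}_3$.
\end{enumerate}
\end{theo}

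\Proof For the first and third assertion let $T$ be the set of nonzero countable
terms in $OT$. Let $s<t$ be in $T$ with $|s|,|t|<k$. Then $\theta_k(s)\ge\om$, and
both $\om$ and $\theta_k(s)$ are $k$-normal. Lemmas \ref{mono}, \ref{normal} and
\ref{embed} give
\[
e_k(s)\ge A_\om(0)\ge h(k)\qquad\text{and}\qquad
e_k(t)\ge A^k_{\theta_k(s)}(0)\ge2e_k(s).
\]
So Lemma \ref{slow} applies. The whole argument takes place in $\PA+\TI(\eo)$ and
is uniform in an index of the descending sequence. Hence $\ID$ proves that each
of $\mathrm{G}_1$ and $\mathrm{G}_3$ implies $\PRWO(\eta_0)$, and (P1) finishes the
proof.

For the second assertion a single base change suffices. Let $k=3$. Lemma
\ref{mono} gives $A_\al(b)\ge A_{\al[b]}(b+1)$ for $\al>0$, so $A_\al\ge H_\al$ by
induction. Fix $r$, let $q>r$, and put $m:=A_{\om_q+1}(0)=A^3_{\om_q}(0)$. The
first expression is a $3$-normal form, since $\mc(\om_q+1)=1$. Therefore
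\[
m'=B^4_{\om_q}(0)\ge A_{\om_q}(m)\ge A_{\om_r}(m)\ge H_{\om_r}(m).
\]
A Goodstein sequence drops by at most one per step, so the sequence of $m$ needs
at least $m'$ steps to reach zero. For each $r$ the number of steps is thus at
least $H_{\om_r}(m)$ for infinitely many $m$. Now apply (P2).\Qed

\section{The giant Goodstein sequence for the ordinary Ackermann function}

In the first part of \cite{W} only indices $a<\om$ are admitted in normal forms.
There are then no limit indices, so (N1) is void. Lemmas \ref{mono}--\ref{change}
and Lemma \ref{slow} hold with the same proofs, minus the steps about limits, and
they are now provable in $\PA$. Let $\mathrm{G}^{\mathrm{fin}}_1$ be the resulting
principle of type 1.

\begin{theo}
$\mathrm{G}^{\mathrm{fin}}_1$ is provable in $\PRA+\TI(\eo)$ but not in $\PA$.
\end{theo}

\Proof Termination follows as for type 2 in Theorem \ref{term}, with
$o_k(m):=\om^{\om+o_k(a)}+\om\cdot o_k(b)+l$ for $m\nf A_a(b)+l$.

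For ordinals with coefficients below $k$, put $E_k(0):=0$ and
$E_k(\om^\al+\be):=A_{E_k(\al)}(E_k(\be))$, where $\om^\al$ is the first summand
of the Cantor normal form. By induction on the length of notations, this
expression is a $k$-normal form and $E_k$ is strictly increasing. Indeed, let
$a:=E_k(\al)$ and $\be=\om^\al j+\rho$ with $j\le k-2$ and $\rho<\om^\al$. Then
$E_k(\rho)$ is zero or has index below $a$, so $E_k(\rho)<A_a(0)$. Hence
$E_k(\be)=A_a^j(E_k(\rho))<A_a^{k-1}(0)$, which is (N2). Monotonicity follows by
comparing triples. The same induction gives $E_k(\al)'=E_{k+1}(\al)$.

Now let $T:=\eo$, $|\al|:=\mc(\om+\al)$ and
$e_k(\al):=E_k(\om^{\om+\al})=A_{E_k(\om+\al)}(0)$. The index is strictly
increasing in $\al$ and is at least $E_k(\om)=k$. For $a\ge k$ we have
$A_{a+1}(0)\ge2A_a(0)\ge A_a(0)+h(k)$. So Lemma \ref{slow} applies, and $\PA$
proves that $\mathrm{G}^{\mathrm{fin}}_1$ implies $\PRWO(\eo)$. Now apply (P3).\Qed

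The two weak principles with finite indices terminate for the same reason. For
type 2 the assignment of Theorem \ref{term} stays below $\om^{\om+\om}$. For type
3 the assignment $o_k(m):=\om^2\cdot o_k(a)+\om\cdot b+l+1$ stays below $\om^\om$.
We do not reprove the lower bounds which \cite{W} states for these two.

\begin{thebibliography}{99}

\bibitem{AFRW} J.~P.~Aguilera, A.~Freund, M.~Rathjen, A.~Weiermann: Ackermann and
Goodstein go functorial. arXiv:2011.03439.

\bibitem{AWW} T.~Arai, S.~Wainer, A.~Weiermann: Goodstein sequences based on a
parametrized Ackermann--P\'eter function. Bull. Symb. Log. 27 (2021), no.~2,
168--186.

\bibitem{Buchholz} W.~Buchholz: A new system of proof-theoretic ordinal functions.
Ann. Pure Appl. Logic 32 (1986), no.~3, 195--207.

\bibitem{BCW} W.~Buchholz, A.~Cichon, A.~Weiermann: A uniform approach to
fundamental sequences and hierarchies. Math. Logic Quart. 40 (1994), no.~2,
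273--286.

\bibitem{BFPS} W.~Buchholz, S.~Feferman, W.~Pohlers, W.~Sieg: Iterated inductive
definitions and subsystems of analysis: recent proof-theoretical studies. Lecture
Notes in Mathematics 897, Springer, 1981.

\bibitem{BW} W.~Buchholz, S.~Wainer: Provably computable functions and the fast
growing hierarchy. Logic and combinatorics, Contemp. Math. 65, Amer. Math. Soc.,
1987, 179--198.

\bibitem{Fast} D.~Fern\'andez-Duque, A.~Weiermann: Fast Goodstein walks.
arXiv:2111.15328.

\bibitem{Fractal} D.~Fern\'andez-Duque, A.~Weiermann: The fractal Goodstein
principle. arXiv:2508.14768.

\bibitem{FS} H.~Friedman, M.~Sheard: Elementary descent recursion and proof
theory. Ann. Pure Appl. Logic 71 (1995), 1--45.

\bibitem{GW} O.~Gjetaj, A.~Weiermann: Goodstein at the second threshold: an
independence result for $\mathrm{ID}_2$. arXiv:2604.00771.

\bibitem{Goodstein} R.~L.~Goodstein: On the restricted ordinal theorem.
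J. Symbolic Logic 9 (1944), 33--41.

\bibitem{KP} L.~Kirby, J.~Paris: Accessible independence results for Peano
arithmetic. Bull. London Math. Soc. 14 (1982), no.~4, 285--293.

\bibitem{Rathjen} M.~Rathjen: Goodstein revisited. arXiv:1405.4484.

\bibitem{W} A.~Weiermann: Giant and illusionary giant Goodstein principles.
arXiv:2007.09086.

\end{thebibliography}
\end{document}
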